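\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}

\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for uniqueness pairs]{Short proofs of the Miheisi--Seco theorems on uniqueness pairs in Dirichlet-type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 46E22; Secondary: 30H10, 30C15.}
\keywords{Dirichlet-type spaces; uniqueness sets; gap series.}

\begin{abstract}
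Consider the functions in the Dirichlet-type space $\calD_\alpha$, $0\leq\alpha\leq1$, whose Taylor coefficients are supported on a given set $\calN$. Miheisi and Seco proved that their uniqueness sets can approach the unit circle at any prescribed speed if $\calN$ is locally sparse, and that this is impossible if $\calN$ contains long arithmetic progressions with a common gap. We give short, self-contained proofs of both theorems. In the sparse case, each Taylor coefficient is recovered by averaging over two regular polygons, and no sampling theorem is needed. In the case of progressions, the argument works under a weaker hypothesis and settles a problem posed by the same authors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

A sequence in the unit disk $\D$ that approaches the boundary quickly enough lies in the zero set of a non-zero function with finite Dirichlet integral; Shapiro and Shields \cite{SS} gave an explicit sufficient rate. Miheisi and Seco \cite{MS} asked what becomes of this fact when the function may only use the monomials $z^n$ with $n$ in a prescribed set $\calN$. Their two main theorems show that the answer depends on the arithmetic of $\calN$. The fact survives when $\calN$ contains long progressions with a common gap, whereas no rate is sufficient when $\calN$ is locally sparse.

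The purpose of this note is to simplify the proofs of these two theorems, without weakening either statement. Apart from the Cauchy--Schwarz inequality and averaging over roots of unity, the only tool is that dividing out a Blaschke factor preserves the $H^2$ norm.

\subsection{The setting: Dirichlet-type spaces}

Fix $0\leq\alpha\leq1$. An analytic function $f(z)=\sum_{n\geq0}\wh f(n)z^n$ on $\D$ belongs to $\calD_\alpha$ when
$$
\|f\|_\alpha^2=\sum_{n\geq0}(n+1)^\alpha|\wh f(n)|^2
$$
is finite. This is a Hilbert space contained in $\calD_0=H^2$, and Cauchy--Schwarz gives
\begin{equation}\label{eq:evaluation}
|f(\lambda)|\leq\frac{\|f\|_0}{\sqrt{1-|\lambda|}}\leq\frac{\|f\|_\alpha}{\sqrt{1-|\lambda|}},\qquad\lambda\in\D.
\end{equation}
Let $\Lambda\subseteq\D$ and $\calN\subseteq\Z_+$. Following \cite{MS}, we call $(\Lambda,\calN)$ a \emph{uniqueness pair} for $\calD_\alpha$ if no non-zero $f\in\calD_\alpha$ with $\supp\wh f\subseteq\calN$ vanishes on $\Lambda$.

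\subsection{Main results}

Write $P(a,l,q)=\{a+jq:\;0\leq j<l\}$. Under hypothesis \eqref{eq:long}, the following is \cite[Theorem 1.1]{MS}.

\begin{theorem}\label{thm:AP}
Let $0\leq\alpha\leq1$, let $q$ and $a_k,l_k$, $k\geq1$, be positive integers, and suppose that $\calN\subseteq\Z_+$ contains $U=\bigcup_{k\geq1}P(a_k,l_k,q)$. Assume that
\begin{equation}\label{eq:long}
l_k/a_k^\alpha\to\infty,
\end{equation}
or, more generally, that
\begin{equation}\label{eq:divergent}
l_k\to\infty\quad\text{and}\quad\sum_{n\in U}n^{-\alpha}=\infty.
\end{equation}
Then there are numbers $0<t_1<t_2<\dots<1$ such that no sequence $\Lambda=\{\lambda_k\}_{k\geq1}\subseteq\D$ with $|\lambda_k|\geq t_k$ for all large $k$ forms a uniqueness pair with $\calN$ for $\calD_\alpha$.
\end{theorem}

In Section \ref{subsec:necessity} we observe that the divergence in \eqref{eq:divergent} is necessary when $\calN=U$, and we answer \cite[Problem 1]{MS}.

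For the second theorem we need the notion of sparseness from \cite{MS}. A set $\calM=\{m_1<m_2<\dots\}\subseteq\Z_+$ is \emph{$\alpha$-sparse} if it is finite, or if
$$
\sum_{j\geq1}\frac1{(m_j+1)^{\alpha}}<\infty\quad(\text{for }\alpha>0),
\qquad
\sum_{j\geq1}\frac{m_j^2}{m_{j+1}^2}<\infty\quad(\text{for }\alpha=0).
$$
(We write $m_j+1$ in place of $m_j$ only to allow $m_1=0$.) A set $\calN$ is \emph{locally $\alpha$-sparse} if every $n\in\calN$ has a modulus $q_n\in\N$ for which
\begin{equation}\label{eq:class}
\calM_n=\{m\in\calN:\;m\equiv n\bmod q_n\}
\end{equation}
is $\alpha$-sparse. The next result is \cite[Theorem 1.2]{MS}; in it, $\rho$ is the pseudohyperbolic distance.

\begin{theorem}\label{thm:sparse}
Let $0\leq\alpha\leq1$, let $\calN\subseteq\Z_+$ be locally $\alpha$-sparse, and let $\{t_j\}_{j\geq1}$ be any increasing sequence in $(0,1)$. Then $\calN$ forms a uniqueness pair for $\calD_\alpha$ with some $\Lambda=\{\lambda_j\}_{j\geq1}\subseteq\D$ that satisfies $|\lambda_j|\geq t_j$ for all $j$. It also does so with every $\wt\Lambda\subseteq\D$ for which
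\begin{equation}\label{eq:perturbation}
\inf_{\mu\in\wt\Lambda}\rho(\mu,\lambda_j)=o\Bigl(\sqrt{1-|\lambda_j|}\Bigr),\qquad j\to\infty.
\end{equation}
\end{theorem}

\subsection{Relation to earlier work}

We know of no proofs of these theorems other than those in \cite{MS}.

There, Theorem \ref{thm:sparse} is obtained by partitioning $\calN$ into sparse pieces with nested moduli and bounding a norm of each corresponding piece of $f$ by values of $f$. The cases $\alpha>0$ and $\alpha=0$ are treated by different methods. The latter is the main difficulty: it rests on a sampling inequality \cite[Lemma 3.3]{MS}, proved by perturbing each root of unity separately, estimating the head and the tail of the series, and applying the Kadets $1/4$ theorem of Marzo and Seip \cite{MarzoSeip}. We recover one coefficient at a time instead of a norm. The partition and the sampling inequality then become unnecessary, and one estimate, \eqref{eq:key}, covers all $\alpha$.

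The ingredients are classical. Averages over roots of unity appear in \cite[Lemma 3.5]{MS}, and Abakumov, Chalendar and Poltoratski \cite{ACP} use them to show that certain unions of regular polygons are uniqueness sets for $\ell^p_A$. Our Lemma \ref{lem:rotation} is a square-summable variant of a result of Erd\H os and Taylor \cite{ET} on sequences with $\sum m_j/m_{j+1}<\infty$. It is proved by the usual successive approximation, which also underlies \cite[Lemma 3.2]{MS}. The new point is that the single rotation it provides is enough to isolate a coefficient.

For Theorem \ref{thm:AP} we keep the scheme of \cite{MS}: an infinite product with one factor for each zero, made from a normalized truncated kernel. In \cite{MS} this kernel is taken at the zero, and its exponents are spaced out within one progression so as to obtain orthogonality. We take the kernel at the point $1$, dilate it, and use the triangle inequality. This removes the spacing, the estimates that compensate for it, and the reduction to $q=1$. It also lets one factor draw on many progressions, which is why \eqref{eq:divergent} suffices.

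\subsection{Notation and conventions}

\begin{enumerate}[label=\arabic*., itemsep=3pt]
\item $\Z_+$ and $\N$ are the non-negative and the positive integers, and $\T$ is the unit circle.
\item $\supp\wh f$ is the set of $n$ with $\wh f(n)\neq0$.
\item $\rho(z,w)=|z-w|/|1-\overline wz|$ for $z,w\in\D$.
\item $\Omega_k=\{\omega\in\T:\;\omega^{k!}=1\}$.
\end{enumerate}

\section{Long arithmetic progressions}

\subsection{Proof of Theorem \ref{thm:AP}}

We need only a crude bound for products. Since $m+j+1\leq(m+1)(j+1)$, we have $\|z^jh\|_\alpha\leq(j+1)^{\alpha/2}\|h\|_\alpha$ for $h\in\calD_\alpha$. So if $g$ is a polynomial of degree at most $d$, then
\begin{equation}\label{eq:product}
\|gh\|_\alpha\leq\sum_{j=0}^d|\wh g(j)|(j+1)^{\alpha/2}\|h\|_\alpha\leq\sqrt{d+1}\,\|g\|_\alpha\|h\|_\alpha.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:AP}]
For $M\in\N$, at least $l_k-M$ terms of $P(a_k,l_k,q)$ exceed $M$, and every term $n$ satisfies $n^\alpha\leq a_k^\alpha+ql_k$. Hence
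\begin{equation}\label{eq:tails}
\sum_{n\in U,\;n>M}n^{-\alpha}\geq\limsup_{k\to\infty}\frac{l_k-M}{a_k^\alpha+ql_k}.
\end{equation}
Under \eqref{eq:long} we have $l_k\to\infty$, and the right side equals $1/q$ for every $M$. Thus \eqref{eq:long} implies \eqref{eq:divergent}, which we assume from now on.

The series in \eqref{eq:divergent} diverges over some residue class modulo $q$; discard the progressions lying in the other classes. Put $a=\min U\geq1$ and $V=U-a$, so that $0\in V\subseteq q\Z_+$. For $d\in\Z_+$, let
$$
E_d=\{m:\;m,\,m+q,\,\dots,\,m+dq\in V\}.
$$
In a progression of length at least $2d$, each term has $d$ successors or $d$ predecessors. Since $l_k\to\infty$, the sets $E_d$ and $E_d+dq$ therefore cover all but finitely many elements of $V$. It follows that $\sum_{m\in E_d}(m+1)^{-\alpha}=\infty$ for every $d$.

Set $d_0=0$. Given $d_{k-1}$, choose a finite set $A_k\subseteq E_{d_{k-1}}\setminus\{0\}$ with
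$$
\sigma_k:=\sum_{m\in A_k}(m+1)^{-\alpha}\geq4^{k+1}(d_{k-1}+1),
$$
and define
$$
p_k(z)=\frac1{\sigma_k}\sum_{m\in A_k}\frac{z^m}{(m+1)^\alpha},\qquad
d_k=d_{k-1}+\deg p_k,\qquad t_k=2^{-1/d_k}.
$$
Then $p_k(0)=0$, $p_k(1)=1$, $\|p_k\|_\alpha=\sigma_k^{-1/2}$, and $0<t_1<t_2<\dots<1$.

Now suppose that $|\lambda_k|\geq t_k$ for all large $k$. Let $g_0=1$ and
$$
g_k(z)=g_{k-1}(z)\bigl(1-p_k(z/\lambda_k)\bigr),
$$
with $g_k=g_{k-1}$ if $\lambda_k=0$. Clearly $g_k(0)=1$ and $\deg g_k\leq d_k$. Moreover $\supp\wh{g_k}\subseteq V$, by induction: each exponent of $g_{k-1}$ has the form $jq$ with $0\leq j\leq d_{k-1}$, and adding it to an element of $A_k\subseteq E_{d_{k-1}}$ gives an element of $V$. For large $k$ we have $|\lambda_k|^{-d_k}\leq2$, so \eqref{eq:product} yields
$$
\|g_k-g_{k-1}\|_\alpha\leq\sqrt{d_{k-1}+1}\,\|g_{k-1}\|_\alpha\cdot2\sigma_k^{-1/2}\leq2^{-k}\|g_{k-1}\|_\alpha.
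$$
As $\prod(1+2^{-k})<\infty$, the norms $\|g_k\|_\alpha$ are bounded, and the same inequality then shows that $g_k$ converges in $\calD_\alpha$. The limit $g$ satisfies $g(0)=1$ and $\supp\wh g\subseteq V$, and it vanishes at every non-zero $\lambda_k$. Thus $f=z^ag$ is a non-zero function in $\calD_\alpha$ which vanishes on $\Lambda$ and has $\supp\wh f\subseteq U\subseteq\calN$.
\end{proof}

\subsection{Necessity of the divergence condition}\label{subsec:necessity}

Suppose that $l_k\to\infty$ and $\calN=U$. If $\sum_{n\in U}n^{-\alpha}$ converges, then $\alpha>0$ and $\calN$ is $\alpha$-sparse, so Theorem \ref{thm:sparse} applies. For such sets, then, the conclusion of Theorem \ref{thm:AP} holds if and only if the series diverges.

Problem 1 of \cite{MS} asks whether that conclusion can fail when $\alpha>0$ and $l_k$ is comparable to $a_k^\alpha$. (It is understood that there are infinitely many distinct progressions, so we may take $a_k\to\infty$.) The answer is no. If $a_k^\alpha\leq Cl_k$, then $l_k\to\infty$ and the right side of \eqref{eq:tails} is at least $1/(C+q)$ for every $M$, so \eqref{eq:divergent} holds.

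\section{Locally sparse sequences}

\subsection{Choice of a rotation}

The average of $f(z)/z^n$ over a regular polygon with many vertices equals $\wh f(n)$ plus terms of high degree. When $\alpha=0$, those terms need not be small uniformly in the radius. We shall add the average over a second polygon, rotated so that they nearly change sign. The following lemma supplies the rotation.

\begin{lemma}\label{lem:rotation}
If $\calM\subseteq\Z_+$ is $\alpha$-sparse and $n\in\Z_+$, then there is $\zeta\in\T$ with
$$
\sum_{m\in\calM}\frac{|1+\zeta^{m-n}|^2}{(m+1)^\alpha}<\infty.
$$
\end{lemma}

\begin{proof}
If $\alpha>0$ or $\calM$ is finite, take $\zeta=1$. Otherwise, after removing finitely many elements, we may assume that $\calM=\{m_j\}_{j\geq1}$ with $m_1>n$ and $m_{j+1}\geq2m_j$. The numbers $s_j=m_j-n$ then satisfy $s_j/s_{j+1}\leq m_j/m_{j+1}\leq1/2$.

Every point of $\T$ is within $\pi/s$ of a solution of $w^s=-1$. We can therefore choose $w_1,w_2,\dots$ successively with $w_j^{s_j}=-1$ and $|w_{j+1}-w_j|\leq\pi/s_{j+1}$. These points converge to some $\zeta\in\T$, and $|\zeta-w_j|\leq2\pi/s_{j+1}$. Hence
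\begin{equation}\label{eq:rotation}
|1+\zeta^{s_j}|=|\zeta^{s_j}-w_j^{s_j}|\leq s_j|\zeta-w_j|\leq2\pi\,m_j/m_{j+1},
\end{equation}
and the right side is square summable.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sparse}}

The set $\Lambda$ is a union of regular polygons. Their angles are fixed before their radii, so the radii can be taken as close to $1$ as we wish.

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
For $n\in\calN$, let $\zeta_n$ be the point that Lemma \ref{lem:rotation} gives for $n$ and the set $\calM_n$ in \eqref{eq:class}. Define the finite sets
$$
\Gamma_k=\Omega_k\cup\bigcup_{n\in\calN,\;n\leq k}\zeta_n\Omega_k,\qquad k\geq1,
$$
and put $N_k=|\Gamma_1|+\dots+|\Gamma_k|$. Choose radii $r_k\geq t_{N_k}$ increasing strictly to $1$, and let $\Lambda=\{\lambda_j\}_{j\geq1}$ list the points of $r_1\Gamma_1,\,r_2\Gamma_2,\dots$ in this order. If $\lambda_j\in r_k\Gamma_k$, then $j\leq N_k$, and so $|\lambda_j|\geq t_j$.

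Let $\wt\Lambda$ satisfy \eqref{eq:perturbation}; this includes the case $\wt\Lambda=\Lambda$. Suppose that $f\in\calD_\alpha$ vanishes on $\wt\Lambda$ and that $\supp\wh f\subseteq\calN$. For $\mu\in\wt\Lambda$, the function $f(z)(1-\overline\mu z)/(z-\mu)$ lies in $H^2$ and has the same $H^2$ norm as $f$. Applying \eqref{eq:evaluation} to it and taking the infimum over $\mu$, we get
\begin{equation}\label{eq:decay}
|f(\lambda_j)|\leq\frac{\|f\|_0}{\sqrt{1-|\lambda_j|}}\,\inf_{\mu\in\wt\Lambda}\rho(\mu,\lambda_j)\to0,\qquad j\to\infty.
\end{equation}

Fix $n\in\calN$ and let $k>\max(n,q_n)$, so that $k!>n$ and $q_n\mid k!$. Averaging over $\Omega_k$ retains only the exponents divisible by $k!$. Thus, for $0<|z|<1$,
$$
F_k(z):=\frac1{k!}\sum_{\omega\in\Omega_k}\frac{f(\omega z)}{(\omega z)^n}
=\wh f(n)+\sum_{m\in\calN\cap(n+k!\,\N)}\wh f(m)z^{m-n}.
$$
Every $m$ in the last sum belongs to $\calM_n$ and is at least $k!$. Adding the values at $z=r_k$ and $z=r_k\zeta_n$ and using Cauchy--Schwarz, we obtain
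\begin{equation}\label{eq:key}
\bigl|F_k(r_k)+F_k(r_k\zeta_n)-2\wh f(n)\bigr|^2
\leq\|f\|_\alpha^2\sum_{\substack{m\in\calM_n\\ m\geq k!}}\frac{|1+\zeta_n^{m-n}|^2}{(m+1)^\alpha}.
\end{equation}
Let $k\to\infty$. The right side is the tail of a convergent series, so it tends to $0$. Both $|F_k(r_k)|$ and $|F_k(r_k\zeta_n)|$ are at most $r_1^{-n}\max_{r_k\Gamma_k}|f|$, which tends to $0$ by \eqref{eq:decay}. Hence $\wh f(n)=0$. Since $n\in\calN$ was arbitrary, $f=0$.
\end{proof}

\begin{remark}
For $\alpha>0$ all the $\zeta_n$ equal $1$, and $\Lambda=\bigcup_kr_k\Omega_k$ depends only on $\{t_j\}$. One set therefore serves for every $\alpha\in(0,1]$ and every locally $\alpha$-sparse $\calN$ at once.
\end{remark}

\begin{remark}
Theorem \ref{thm:sparse} remains true if $0$-sparseness is relaxed to the condition that $\sum_j(m_j/m_{j+1})^{2p}<\infty$ for some $p\in\N$, which may depend on the class $\calM_n$. Indeed, \eqref{eq:rotation} used only that $m_j/m_{j+1}\to0$. Include the polygons $\zeta_n^i\Omega_k$, $0\leq i\leq p$, in $\Gamma_k$, and use $\sum_{i=0}^p\binom piF_k(r_k\zeta_n^i)-2^p\wh f(n)$ on the left of \eqref{eq:key}. The numerator on the right becomes $|1+\zeta_n^{m-n}|^{2p}$, which is summable over $\calM_n$ by \eqref{eq:rotation}.
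\end{remark}

\end{document}
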